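\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Fh}{\mathcal F}
\newcommand{\Gh}{\mathcal G}
\newcommand{\Dh}{\mathcal D}
\newcommand{\Kh}{\mathcal K}
\newcommand{\Rh}{\mathcal R}
\newcommand{\Zh}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\votimes}{\mathbin{\bar\otimes}}

\newcounter{nr}[section]
\renewcommand{\thenr}{\thesection.\arabic{nr}}
\newcommand{\nr}{\par\medskip\noindent\refstepcounter{nr}\thenr\ }
\newenvironment{stm}[1]{\noindent{\sc #1:} \it}{\par\smallskip}
\newenvironment{prf}{\noindent{\sc Proof:} }{\hfill$\square$\par}

\begin{document}

\title{Tracial rank zero without simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
We characterize the separable unital nuclear $C^*$-algebras, simple or not, which have tracial rank zero in the sense of Lin. The conditions are almost unperforation for projections, a supply of projections which is weaker than real rank zero, and quasidiagonality of the semifinite factor representations. The last condition follows from locally finite decomposition rank. Thus Winter's theorem on $\Zh$-stable algebras with real rank zero and locally finite decomposition rank holds without simplicity, and both $\Zh$-stability and real rank zero can be weakened to conditions which are also necessary. For algebras of real rank zero whose ideals satisfy the UCT we obtain a $K$-theoretic criterion. In that class $\Zh$-stability and stable rank one imply tracial rank zero, whereas $\Zh$-stability and strong quasidiagonality do not.
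\end{abstract}

\maketitle

\section{Introduction}

Lin's tracial rank zero \cite{L1} asks that a $C^*$-algebra be locally finite-dimensional outside a small, almost central corner. In \cite[Theorem 2.1]{W}, Winter derived this property for separable simple unital $C^*$-algebras from $\Zh$-stability, real rank zero and locally finite decomposition rank.

The simple case is now well understood. Brown \cite{Br} related tracial rank zero to approximation properties of traces. Matui and Sato \cite{MS2} obtained it from quasidiagonality for nuclear UHF-stable algebras with a unique trace; see \cite{MA} for recent work in this direction. Under the Universal Coefficient Theorem (UCT), the hypothesis on decomposition rank in Winter's theorem reduces to nuclearity and finiteness by \cite{TWW} and \cite{CETWW}. Very recently Lin removed the UCT: every separable simple unital finite nuclear $\Zh$-stable $C^*$-algebra of real rank zero has tracial rank zero \cite[Theorem 1.2]{L2}. On the other hand, $\Zh$-stability cannot just be omitted \cite{X}.

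The definition in \cite{L1} is not restricted to simple algebras. In general the exceptional corner has to be small relative to every positive element, however deep in the ideal lattice that element lies. The earlier results we know in this setting concern permanence properties and examples. For instance, Hu, Lin and Xue \cite{HLX} pass from an ideal and its quotient to a tracially quasidiagonal extension, and Lin and Osaka \cite{LO} show that tracial rank zero no longer implies real rank zero. The new difficulty is that a trace which is finite on an ideal is usually unbounded, while the finite-dimensional subalgebra has to almost commute with the whole algebra. This leads to an index obstruction with no counterpart in the simple case.

Our main result, Theorem \ref{main}, gives necessary and sufficient conditions for an arbitrary separable unital nuclear $C^*$-algebra to have tracial rank zero. It assumes neither simplicity, $\Zh$-stability, real rank zero nor the UCT. In particular, Winter's theorem remains true when the word `simple' is deleted, and its other two structural hypotheses can be replaced by necessary ones (Corollary \ref{cor-lfdr}). For algebras of real rank zero whose ideals satisfy the UCT, Theorem \ref{uct} gives a criterion in terms of $K_0$. Example \ref{example} shows that Lin's theorem does not carry over to non-simple algebras, even strongly quasidiagonal ones.

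Section 1 contains the definitions and relates them to locally finite decomposition rank. The results are stated in Section 2, and Section 3 explains the plan of the proof. Section 4 provides tools for almost central finite-dimensional subalgebras. These are constructed for a single trace in Section 5 and for all traces at once in Section 6. Theorems \ref{main} and \ref{uct} are proved in Sections 7 and 8.

\section{Tracial rank zero for non-simple $C^*$-algebras}

\nr\label{def-tr0}
We write $[a]$ for the Cuntz class of a positive element, $\her(a)=\overline{aAa}$, $V(A)$ for the Murray--von Neumann semigroup and $T(A)$ for the tracial state space. A \emph{test set} is a compact self-adjoint set of contractions. For a test set $\Fh\subset A$ and $\eps>0$, an \emph{$(\Fh,\eps)$-block} is a finite-dimensional $C^*$-subalgebra $D\subset A$, possibly zero, such that
\[
\dist(x1_D,D)<\eps\qquad\forall\,x\in\Fh .
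\]
This implies $\|[1_D,x]\|<\eps$ and $\dist(1_Dx1_D,D)<\eps$; conversely, these two inequalities give an $(\Fh,2\eps)$-block. A block is \emph{sufficiently fine} if $\Fh$ is sufficiently large and $\eps$ sufficiently small.

\smallskip
\begin{stm}{Definition}
{\rm (cf.\ \cite{L1}, \cite{HLX})} A unital $C^*$-algebra $A$ has tracial rank zero if the following holds. Given a test set $\Fh$, $\eps>0$, $n\in\mathbb N$, a positive contraction $b$, numbers $0<\sigma'<\sigma<1$ and a full element $a\in A_+$, there is an $(\Fh,\eps)$-block with unit $p$ such that
\begin{itemize}
\item[(i)] $n\,[((1-p)b(1-p)-\sigma)_+]\le[(pbp-\sigma')_+]$,
\item[(ii)] $n[1-p]\le[p]$ and $[1-p]\le[a]$.
\end{itemize}
\end{stm}

Lin phrases (i) with piecewise linear cut-off functions and a slightly stronger subequivalence relation. This makes no difference, since $\sigma$ and $\sigma'$ are arbitrary. We shall prove (ii) but never use it, so our results hold whether or not it is included.

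\nr\label{def-proj}
\begin{stm}{Definition}
Let $A$ be a unital $C^*$-algebra.
\begin{itemize}
\item[(i)] $A$ has enough projections if for all $a\in A_+$, $\eps>0$ and $n\in\mathbb N$ there is a projection $e\in\her(a)$ with $n[(a-\eps)_+]\le(n+1)[e]$.
\item[(ii)] $V(A)$ is almost unperforated if $(k+1)\xi\le k\upsilon$ for some $k\ge1$ implies $\xi\le\upsilon$.
\item[(iii)] $A$ has $K_0$-comparison if $(k+1)\xi+\zeta\le k\upsilon+\zeta$ for some $k\ge1$ and $\zeta\in V(A)$ implies $\xi\le\upsilon$ in $V(A)$.
\end{itemize}
\end{stm}

Property (i) follows from real rank zero, and it passes to quotients and corners. The hypothesis in (iii) says that $(k+1)\xi\le k\upsilon$ holds in $K_0(A)$. Clearly (iii) implies (ii), and the converse holds if $V(A)$ has cancellation.

\nr\label{def-qd}
A representation is \emph{quasidiagonal} if there are finite rank projections which converge strongly to $1$ and asymptotically commute with its image. For representations of type II we need the following variant.

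\smallskip
\begin{stm}{Definition}
Let $\pi$ be a representation of a separable unital $C^*$-algebra $A$ such that $\pi(A)''$ is a type {\rm II} factor, with normal semifinite trace $\tau$. We say $\pi$ has a quasidiagonal trace if for every projection $r\in\pi(A)$ with $0<\tau(r)<\infty$ there are finite-dimensional $C^*$-algebras $F_n$, a $*$-homomorphism
\[
\Theta:\pi(A)\to\textstyle\prod F_n/\bigoplus F_n ,
\]
projections $r_n\in F_n$ representing $\Theta(r)$, and positive traces $\tau_n$ on $r_nF_nr_n$ with the following property: $\tau(x)=\lim\tau_n(x_n)$ whenever $x\in r\pi(A)r$ and the $x_n\in r_nF_nr_n$ represent $\Theta(x)$.
\end{stm}

For nuclear $A$ and a II$_1$ factor, this says that the tracial state of $\pi(A)$ is quasidiagonal in the usual sense \cite{Br}. In the II$_\infty$ case it matters that $\Theta$ is defined on all of $\pi(A)$.

\nr\label{lfdr}
Recall from \cite{W} that $A$ has \emph{locally finite decomposition rank} if each finite subset lies, up to any given tolerance, in a $C^*$-subalgebra of finite decomposition rank.

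\smallskip
\begin{stm}{Proposition}
Let $A$ be separable and unital with locally finite decomposition rank. Then $A$ is nuclear, its irreducible representations are quasidiagonal, and its type {\rm II} factor representations have quasidiagonal traces.
\end{stm}

\begin{prf}
The first two assertions are in \cite[1.4]{W}. The hypothesis passes to quotients \cite[1.3]{W}, so for the third we may assume that $\pi$ is an inclusion and that $\tau(r)=1$.

Let $\Gh$ be a finite test set containing $r$. After perturbing $\Gh\setminus\{r\}$ and conjugating the approximating subalgebra by a unitary close to $1$, we may assume that $\Gh$ lies in a subalgebra $B$ of finite decomposition rank $m$. By \cite[Proposition 5.1]{KW}, $B$ has approximations $B\xrightarrow{\psi}F\xrightarrow{\varphi}B$ by completely positive contractive (c.p.c.) maps such that $\psi$ is as nearly multiplicative as we like and $\varphi$ is a sum of order zero maps $\varphi_0,\dots,\varphi_m$. Given $\eta>0$, we may therefore arrange that there is a projection $r'\in F$ within $\eta$ of $\psi(r)$ with
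\[
\|\varphi(r')-r\|<\eta,\qquad\|\varphi(r'\psi(x)r')-rxr\|<\eta\quad\forall\,x\in\Gh .
\]
Use functional calculus for order zero maps \cite{WZ} to define $\varphi'=\sum_j(\varphi_j-\eta)_+$. Since $\varphi_j(r')\le r+\eta$, the support of $(\varphi_j(r')-\eta)_+$ has trace at most $1$. Hence $\tau\varphi'$ is a finite trace on $r'Fr'$. Moreover, $\varphi'(r'\psi(x)r')-rxr$ has norm at most $(m+2)\eta$ and is supported under a projection of trace at most $m+2$. So
\[
|\tau\varphi'(r'\psi(x)r')-\tau(rxr)|\le(m+2)^2\eta\qquad\forall\,x\in\Gh .
\]
Extend $\psi$ to $A$ by Arveson's theorem. Letting $\Gh$ exhaust the unit ball, and each time choosing $\eta$ after $m$, we obtain a sequence of maps which induces $\Theta$.
\end{prf}

\section{The main result and its consequences}

\nr\label{main}
\begin{stm}{Theorem}
A separable unital nuclear $C^*$-algebra $A$ has tracial rank zero if and only if the following conditions hold:
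\begin{itemize}
\item[(a)] $V(A)$ is almost unperforated.
\item[(b)] $A$ has enough projections.
\item[(c)] Every irreducible representation of $A$ is quasidiagonal, and every type {\rm II} factor representation of $A$ has a quasidiagonal trace.
\end{itemize}
In this case $A$ has $K_0$-comparison.
\end{stm}

\nr\label{cor-lfdr}
\begin{stm}{Corollary}
A separable unital $C^*$-algebra with locally finite decomposition rank has tracial rank zero if and only if it satisfies {\rm(a)} and {\rm(b)}. In particular, it has tracial rank zero if it is $\Zh$-stable and has real rank zero.
\end{stm}

\begin{prf}
Condition (c) holds by \ref{lfdr}. $\Zh$-stability implies (a) by \cite[Theorem 4.5]{R}, and real rank zero implies (b).
\end{prf}

\nr\label{uct}
In the presence of real rank zero and the UCT, the condition on traces can be read off from $K_0$.

\smallskip
\begin{stm}{Theorem}
Let $A$ be a separable unital nuclear $C^*$-algebra of real rank zero, all of whose ideals (including $A$) satisfy the UCT. Then $A$ has tracial rank zero if and only if it has $K_0$-comparison and every irreducible representation whose image contains the compact operators is quasidiagonal.
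\end{stm}

\nr\label{cor-sr1}
\begin{stm}{Corollary}
Let $A$ be a separable unital nuclear $\Zh$-stable $C^*$-algebra of real rank zero whose ideals satisfy the UCT. Then $A$ has tracial rank zero if and only if it has $K_0$-comparison. This is the case if $A$ has stable rank one.
\end{stm}

\begin{prf}
Ideals in quotients of $A$ are $\Zh$-stable, so no irreducible image contains the compact operators. Stable rank one gives cancellation in $V(A)$, and $V(A)$ is almost unperforated by \cite{R}.
\end{prf}

\nr
By \cite[Theorem 1.3]{L2}, all tracial states on a separable simple unital nuclear $C^*$-algebra are quasidiagonal, and the algebra is quasidiagonal if it has one. The next corollary is the only place where we use that preprint. For simple algebras it recovers \cite[Theorem 1.2]{L2}.

\smallskip
\begin{stm}{Corollary}
Let $A$ be separable, unital and nuclear, and suppose all its primitive ideals are maximal. Then $A$ has tracial rank zero if and only if {\rm(a)} and {\rm(b)} hold and every simple quotient has a tracial state.
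\end{stm}

\begin{prf}
Condition (c) makes simple quotients quasidiagonal, so they have tracial states. Conversely, suppose they do. The kernel of a factor representation $\pi$ is prime, hence primitive, so $\pi(A)$ is simple and quasidiagonal. If $\pi$ is irreducible, it is finite-dimensional or its image meets the compacts trivially, so it is quasidiagonal by Voiculescu's theorem. If $\pi$ is of type II and $\pi(A)$ contains a nonzero finite projection, then $1$ is finite by simplicity, and the trace is quasidiagonal by Lin's result.
\end{prf}

\nr\label{example}
{\sc Example:} There is a separable unital nuclear $\Zh$-stable $C^*$-algebra of real rank zero which does not have tracial rank zero, although all its ideals satisfy the UCT, all its irreducible representations are quasidiagonal, and so are all tracial states on its unital subquotients.

Let $I$ be the stable simple AF algebra with $K_0(I)=\mathbb Q^2$, strictly ordered, and let $B$ be a Bunce--Deddens algebra. By the UCT there is an extension $0\to I\to E\to B\to0$ whose index map sends a generator of $K_1(B)=\mathbb Z$ to $(1,-1)$. After adding a trivial extension, $I$ is essential in the unitization $E^+$. Put $A=E^+\otimes\mathcal Q$, where $\mathcal Q$ is the universal UHF algebra.

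Since $K_1(I)=0$, projections lift modulo $I\otimes\mathcal Q\cong I$, and $A$ has real rank zero \cite{BP}. All subquotients satisfy the UCT, so the assertion on tracial states follows from \cite[Theorem A]{TWW}. The proper quotients of $A$ are quotients of $(B\oplus\mathbb C)\otimes\mathcal Q$, hence quasidiagonal. The trace $(s,t)\mapsto s+t$ on $K_0(I)$ annihilates the index map, so $A$ is quasidiagonal by Lemma \ref{good}(i) below. No irreducible image contains the compacts, so all irreducible representations are quasidiagonal.

Now take projections $e,f\in I$ with classes $(2,1)$ and $(1,3)$. Then $4[e]-3[f]=(5,-5)$ vanishes in $K_0(A)$, but $e$ is not subequivalent to $f$. So $K_0$-comparison fails, and by \ref{main} so does tracial rank zero.

\nr
{\sc Remarks:} (i) Neither (a) nor (b) can be dropped from \ref{cor-lfdr}. For (b), consider $\Zh$. For (a), \cite[Theorem A]{X} gives a simple unital approximately subhomogeneous algebra of real rank zero whose $K_0$-group is not weakly unperforated; it has locally finite decomposition rank by \cite[1.5]{W}.

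(ii) In view of \cite{LO}, (b) cannot be replaced by real rank zero in \ref{main}.

(iii) We do not know whether the UCT can be removed from \ref{uct}. It is used only in Lemma \ref{split}.

\section{The proof of the main result: an outline}

\nr
Fix a projection $q\in A$. The main task is to find arbitrarily fine blocks whose unit $p$ makes $\tau(q(1-p)q)$ small for all $\tau\in T(qAq)$. Condition (a) converts this into a comparison of projections, and (b) allows us to pass from projections to positive elements.

We first treat a single trace. In its von Neumann algebra, Connes' theorem matches $A$ with a quasidiagonal model up to two errors. One has small trace, and the other lives on the quotient by the ideal of finite elements. Both are absorbed in norm by excising pure states. This adapts the technique of property (SI), due to Matui and Sato \cite{MS1}, \cite{MS2} and developed in \cite{KR}, to unbounded traces. The block so obtained is then moved into $A$, much as in \cite{Br}.

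\nr
Next we patch the blocks belonging to different traces. For this we need almost central partitions of unity in the spirit of \cite{CETWW}. For simple nuclear algebras such partitions come from uniform property $\Gamma$, which has recently been derived from real rank zero of the tracial ultrapower \cite{OAI}. Our algebras may have finite-dimensional representations, and we construct the partitions directly, by a greedy packing of blocks modelled on the quasi-tilings of Ornstein and Weiss \cite{OW}. Its last step is a geometric series argument, as in \cite{W}. The partitions are transferred from $qAq$ to $A$ by the device behind the stable invariance of central sequence algebras \cite{Ki}.

\nr
For Theorem \ref{uct} we must produce the quasidiagonal models. We embed an ideal into an AF algebra by Schafhauser's theorem \cite{Sch} and split the resulting extension, following an idea of Spielberg \cite{Sp} and of Brown and Dadarlat \cite{BD}. The rotation trick from Voiculescu's proof of homotopy invariance \cite{Vo} then handles an arbitrary ideal lattice.

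\section{Blocks}

\nr\label{basic}
Let $D\subset A$ be an $(\Fh,\eps)$-block with unit $p$. Put $D^c=D'\cap pAp$, and let $E_D(y)=\int_{U(D)}uyu^*\,du\in D^c$. We record four elementary facts.

(1) If $g\in D^c$ is a projection, then $gD$ is an $(\Fh,\eps)$-block. Homomorphic images of blocks are blocks.

(2) By Arveson's theorem there is a c.p.c.\ retraction $\Phi:A\to D$. It is a $D$-bimodule map, so $\|xp-\Phi(x)\|<2\eps$ and $\|\Phi(yx)-\Phi(y)\Phi(x)\|\le2\eps\|y\|$ for $x\in\Fh$ and $y\in A$.

(3) $D^c$ is a direct sum of amplified corners $e_{11}Ae_{11}$. Hence, if $A$ has enough projections and $a\in D^c_+$, the projection in \ref{def-proj}(i) can be found in $\overline{aD^ca}$. The same applies to the commutant of $D$ in a hereditary subalgebra on which $D$ acts unitally by multipliers.

(4) For sufficiently fine blocks, compression by $p$ and by $1-p$ is almost multiplicative on any prescribed finite set. So a given $\xi\in V(A)$ splits as $\xi=\xi_D+\xi^D$, with $\xi_D\in V(D)$ and $\xi^D\in V((1-p)A(1-p))$. Any prescribed finite list of relations in $V(A)$ holds for the two parts separately.

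\nr\label{join}
\begin{stm}{Lemma}
Let $A$ be unital and $\eta>0$.
\begin{itemize}
\item[(i)] Let $r\in A$ be a projection and $\Gh\subset rAr$ a test set. For every sufficiently fine block $D\subset A$ there is a $(\Gh,\eta)$-block $D_0\subset rAr$ with $\|1_{D_0}-r1_D\|<\eta$.
\item[(ii)] Let $D_1$ be an $(\Fh,\eps)$-block. For every sufficiently fine block $D_2$ there is an $(\Fh,2\eps+\eta)$-block $D\supset D_1$ with
\[
\|(1-1_D)-(1-1_{D_1})(1-1_{D_2})\|<\eta .
\]
\end{itemize}
\end{stm}

\begin{prf}
(i) The element $r1_D$ is close to a projection $e\in D$, and $xe$ is close to $eDe$ for $x\in\Gh$. Since $re$ is close to $e$, there is a unitary $w$ close to $1$ with $wew^*\le r$. Take $D_0=weDew^*$.

(ii) Apply (i) to $D_2$ with $r=1-1_{D_1}$ and $\Gh=r\Fh r$, and put $D=D_1\oplus D_0$. For $x\in\Fh$ we have $x1_D=x1_{D_1}+1_{D_1}xr1_{D_0}+rxr1_{D_0}$, and the middle term has norm less than $\eps$.
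\end{prf}

\nr\label{lift}
Let $q\in A$ be a projection, and write $I_q$ for the ideal it generates. For $\tau\in T(qAq)$ let $\pi_\tau$ be the GNS representation of the state $\tau(q\cdot q)$, and put $M_\tau=\pi_\tau(A)''$. The image of $q$ has central support $1$, so $\tau$ extends to a faithful normal semifinite trace on $M_\tau$. This algebra is a factor if $\tau$ is extremal. We usually suppress $\pi_\tau$.

For nonempty $T\subset T(qAq)$ consider the closed ideal of sequences which tend to zero in measure, uniformly on $T$:
\[
L_T=\Big\{(y_n)\in\ell^\infty(A):\ \lim_n\sup_{\tau\in T}\tau\big(\chi_{(t,\infty)}(|y_n|)\big)=0\ \ \forall\,t>0\Big\}.
\]
A bounded sequence in $qAq$ lies in $L_T$ if and only if $\sup_{\tau\in T}\|y_n\|_{2,\tau}\to0$.

\smallskip
\begin{stm}{Lemma}
Suppose $A$ has enough projections, and let $\Fh\subset A$ be a test set. Let $D\subset\ell^\infty(A)/L_T$ be an $(\Fh,\eps)$-block contained in the image of $\ell^\infty(I_q)$. Then there are $(\Fh,\eps)$-blocks $D_n\subset I_q$ such that $(1_{D_n})$ represents $1_D$.
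\end{stm}

\begin{prf}
We may assume $\Fh$ is finite. Choose $\eps'<\eps$ and $d_x\in D$ with $\|x1_D-d_x\|\le\eps'$ for $x\in\Fh$. The cone over $D$ is projective \cite{Lo}, so $D$ lifts to a c.p.c.\ order zero map $\rho=(\rho_n):D\to\ell^\infty(I_q)$. Put $h=\rho(1_D)$. By \cite{WZ}, $\rho_n=h_n\pi_n(\cdot)$, where $\pi_n$ is a unital action of $D$ by multipliers on $\her(h_n)$ commuting with $h_n$. Let $U$ be a finite group of unitaries spanning $D$, and define
\[
y_x=xh-\rho(d_x),\qquad c=\sum_{x\in\Fh}(y_x^*y_x-\eps'^2)_+\in L_T,\qquad a=h-\sum_{u\in U}\rho(u)c\rho(u)^* .
\]
Then $a_n\in\her(h_n)$ commutes with $\pi_n(D)$, and we have $a\le h-hch$ and $a-h\in L_T$.

Fix a small $\eta>0$. The element $(a_n-1+\eta)_+$ is Cuntz subequivalent to a finite multiple of $q$, so the trace of its support is bounded on $T$. By \ref{basic}(3) there is a projection $e_n$ in its hereditary subalgebra which commutes with $\pi_n(D)$ and satisfies
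\begin{equation}\label{eq-en}
\tau(e_n)\ge\tau\big(\chi_{(1-\eta/2,1]}(a_n)\big)-1/n\qquad\forall\,\tau\in T .
\end{equation}
From $e_na_ne_n\ge(1-\eta)e_n$ we get $\|h_ne_n-e_n\|\le\eta^{1/2}$ and $\|c_n^{1/2}h_ne_n\|\le\eta^{1/2}$. Since $y_x^*y_x\le\eps'^2+c$, it follows that
\[
\|xe_n-\pi_n(d_x)e_n\|\le\eps'+O(\eta^{1/2}),
\]
uniformly in $n$. So $D_n=\pi_n(D)e_n$ is an $(\Fh,\eps)$-block if $\eta$ is small enough.

Let $P_n=\chi_{(1-\eta,1]}(a_n)\ge e_n$. Since $a^2-a\in L_T$, the sequence $P_n-a_n$ tends to zero in measure and $\tau(\chi_{(1-\eta,1-\eta/2]}(a_n))\to0$, both uniformly on $T$. By \eqref{eq-en}, also $\tau(P_n-e_n)\to0$ uniformly. Thus $(e_n)-h\in L_T$.
\end{prf}

\nr\label{transfer}
Let $\Rh$ denote the hyperfinite II$_1$ factor.

\smallskip
\begin{stm}{Lemma}
Let $A$ be separable, unital and nuclear with enough projections, $\Fh\subset A$ a test set and $\tau\in T(qAq)$. Let $\tilde M$ be $M_\tau$ or, if $M_\tau$ is a type {\rm II} factor, $M_\tau\votimes\Rh$. Suppose $D\subset\tilde M$ is an $(\Fh,\eps)$-block with $\tau(1_D)<\infty$. Then there are $(\Fh,\eps)$-blocks $D_n\subset I_q$ with $\tau(q1_{D_n})\to\tau(q1_D)$.
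\end{stm}

\begin{prf}
Write $M=M_\tau$. There are trace-preserving isomorphisms $\alpha_n:\tilde M\to M$ with $\|\alpha_n(y)-y\|_2\to0$ for all $y\in M$ of finite $2$-norm. In the first case take the identity. In the second, $M\cong\Rh\votimes B(H)$ by Connes' theorem, and we use isomorphisms $\Rh\votimes\Rh\to\Rh$ which converge to the identity on the first factor.

Let $\tilde L\subset\ell^\infty(M)$ be the ideal of sequences tending to zero in measure. Then $\ell^\infty(A)/L_{\{\tau\}}\subset\ell^\infty(M)/\tilde L$, and the $\alpha_n$ induce a $*$-homomorphism $\beta:\tilde M\to\ell^\infty(M)/\tilde L$.

We claim that $x\beta(1_D)=\beta(x1_D)$ for $x\in M$. Indeed, $1_D$ is close in $2$-norm to $r1_D$ for some finite projection $r\in M$, and $(\alpha_n(x)-x)\alpha_n(r)=\alpha_n(xr)-x\alpha_n(r)\to0$ in $2$-norm. So $\beta(D)$ is an $(\Fh,\eps)$-block.

The ideal $I_q$ is weakly dense in $M$ and has an approximate unit of elements of finite trace. By Kaplansky's theorem, every contraction in $M$ of finite $2$-norm is therefore a $2$-norm limit of contractions from $I_q$. Hence $\beta(D)$ lies in the image of $\ell^\infty(I_q)$, and \ref{lift} gives blocks $D_n$. Finally, $\tau(q1_{D_n})-\tau(q\alpha_n(1_D))\to0$ and $\tau(q\alpha_n(1_D))\to\tau(q1_D)$.
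\end{prf}

\section{Excising blocks for a single trace}

\nr\label{typeII}
\begin{stm}{Lemma}
Let $M$ be a type {\rm II} factor with separable predual and trace $\tau$. Let $A\subset M$ be a separable, unital, nuclear, weakly dense $C^*$-subalgebra with enough projections, such that the inclusion has a quasidiagonal trace. Let $q\in A$ be a projection with $\tau(q)=1$, let $\Fh\subset A$ be a test set and $0<\eps,\delta<1$. Then there is an $(\Fh,\eps)$-block $D\subset M\votimes\Rh$ with $\tau(1_D)<\infty$ and $\tau(q1_D)>1-2\delta$.
\end{stm}

\begin{prf}
We may assume that $\Fh$ is finite and contains $1$ and $q$. Let $\Gh=\{xy:x,y\in\Fh\}$, and fix a small $\eta>0$.

\emph{Step 1.} Let $K$ be the closure of the ideal of elements of $A$ whose support has finite trace. By the Choi--Effros theorem there is a c.p.c.\ map $\lambda:A\to A$ which vanishes on $K$ and satisfies $x-\lambda(x)\in K$. A suitable element $u$ of a quasicentral approximate unit of $K$ gives
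\begin{equation}\label{eq-u}
\|x-uxu-\lambda'(x)\|<\eta\quad\forall\,x\in\Gh,\qquad\text{where }\lambda'(x)=(1-u^2)^{1/2}\lambda(x)(1-u^2)^{1/2}.
\end{equation}
We may assume the support of $u$ has finite trace. Applying \ref{def-proj}(i) to $(1-q)u(1-q)$ and adding $q$, we find a finite projection $r\ge q$ in $A$ such that $u$ is as close to $I_r$ as we like. So we may assume that $u=\sum_ib_ib_i^*$ for finitely many $b_i\in Ar$. If $M$ is finite, we take $u=r=1$ and $\lambda=0$.

\emph{Step 2.} Let $\tilde M=M\votimes\Rh$, and let $N$ be its norm ultrapower along a free ultrafilter $\omega$. Let $J\subset N$ be the closure of the ideal of sequences whose supports have trace tending to zero along $\omega$.

Choose $\Theta$, $F_n$, $r_n$ and $\tau_n$ for $r$ as in \ref{def-qd}. We may assume that $\Theta$ is unital and $\tau_n(r_n)=\tau(r)$. After deleting summands, $r_n$ is full in $F_n$ and $\tau_n$ is faithful. Since $\tilde M$ is of type II, we can embed $F_n$ into $\tilde M$, with finite unit, so that $\tau=(1-\delta)\tau_n$ on $r_nF_nr_n$. We now regard $\Theta$ as a map into $N$.

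Let $f\in\Rh$ be a projection of trace $1-\delta$. The projections $r_n$ and $rf$ are equivalent. After conjugating the former onto the latter, $\Theta|_{rAr}$ and $y\mapsto yf$ induce unital $*$-homomorphisms into the tracial ultrapower of the II$_1$ factor $rf\tilde Mrf$ with the same trace. As $rAr$ is nuclear, these are unitarily equivalent by Connes' theorem (cf.\ \cite[Section 1]{Sch}). So there is $v=fv\in N$ with $v^*yv-\Theta(y)\in J$ for $y\in rAr$. Then $w=\sum_ib_iv\Theta(b_i)^*$ satisfies $w=fw$ and
\[
w^*xw-\Theta(uxu)\in J\qquad\forall\,x\in A .
\]
Take $e$ from a quasicentral approximate unit of $J$, and put $V_0=w(1-e)^{1/2}$. By \eqref{eq-u}, a suitable choice of $e$ gives
\begin{equation}\label{eq-three}
\big\|\Theta(x)-V_0^*xV_0-e^{1/2}\Theta(uxu)e^{1/2}-\Theta(\lambda'(x))\big\|<2\eta\qquad\forall\,x\in\Gh .
\end{equation}

\emph{Step 3.} A nuclear completely positive map on $A$ is a pointwise limit of finite sums of maps $x\mapsto\sum_{i,j}\phi(a_i^*xa_j)d_i^*d_j$, where $\phi$ is a pure state and $a_i\in A$. (Factor approximately through $M_k$. Approximate the first map by sums of compressions of irreducible representations, and write the Choi matrix of the second as a sum of squares; cf.\ \cite{MS1}, \cite{KR}.) Apply this to $x\mapsto uxu$, and to $\lambda'$ viewed as a map on $A/K$. We see that the sum of the last two terms in \eqref{eq-three} is, on $\Gh$, within $\eta$ of a finite sum of maps
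\[
\Psi(x)=\sum_{i,j}\phi(a_i^*xa_j)z_i^*z_j,\qquad z_i\in N .
\]
For each $\Psi$, either all $z_i$ lie in $J$ or $\phi(K)=0$. In the first case we may assume that the traces of the supports of the $z_i$ tend to zero.

Assign to the maps $\Psi$ pairwise orthogonal nonzero projections $f_\Psi\le1-f$ in $\Rh$. By excision \cite{AAP}, for each $\Psi$ there is a positive contraction $b\in A$ with $\phi(b)=1$ such that $\|byb-\phi(y)b^2\|$ is as small as we like for all $y=a_i^*xa_j$, $x\in\Gh$. For small $s>0$, the nonzero projection $g=\chi_{(1-s,1]}(b)\in M$ then makes $\|gyg-\phi(y)g\|$ as small as we like. If $\phi(K)=0$, then $g$ is infinite, because $\phi((b-1+s)_+)=s>0$.

In either case, comparison of projections in $\tilde M$ yields a partial isometry $t\in N$ with $tt^*\le gf_\Psi$ and $t^*tz_i=z_i$ for all $i$. Then $V_\Psi=\sum_ia_itz_i$ satisfies $V_\Psi=f_\Psi V_\Psi$, and $V_\Psi^*xV_\Psi$ is as close to $\Psi(x)$ as we like for $x\in\Gh$. The projections $f$ and $f_\Psi$ are orthogonal and commute with $A$. So $V=V_0+\sum_\Psi V_\Psi$ can be made to satisfy
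\[
\|V^*xV-\Theta(x)\|<4\eta\qquad\forall\,x\in\Gh .
\]

\emph{Step 4.} Replace $V$ by the partial isometry in the polar decomposition of $V\Theta(1)$. Then $V^*V=\Theta(1)$, and the last estimate persists with $O(\eta)$ in place of $4\eta$. Expanding the square gives
\[
\|xV-V\Theta(x)\|^2=O(\eta)\qquad\forall\,x\in\Fh .
\]
Represent $V$ by partial isometries $V_n$ with $V_n^*V_n=1_{F_n}$, and $\Theta(q)$ by projections $q_n\le r_n$ in $F_n$. For $\omega$-most $n$, $D=V_nF_nV_n^*$ is an $(\Fh,O(\eta^{1/2}))$-block. The projection $q'=V_nq_nV_n^*\le1_D$ satisfies $\|qq'-q'\|=O(\eta^{1/2})$, so
\[
\tau(q1_D)\ge\tau(qq')\ge(1-O(\eta^{1/2}))\,\tau(q_n).
\]
Since $\tau(q_n)\to1-\delta$, the assertion follows for small $\eta$.
\end{prf}

\nr\label{single}
\begin{stm}{Proposition}
Let $A$ be separable, unital and nuclear, satisfying {\rm(b)} and {\rm(c)} of \ref{main}. Let $q\in A$ be a projection and $\tau\in T(qAq)$. For every test set $\Fh$ and $\eps,\delta>0$ there is an $(\Fh,\eps)$-block $D\subset I_q$ with $\tau(q1_D)>1-\delta$.
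\end{stm}

\begin{prf}
Suppose first that $\tau$ is extremal. If $M_\tau$ is of type II, combine \ref{typeII} and \ref{transfer}. If $M_\tau\cong B(H)$, then $A$ acts irreducibly on $H$ and $q$ has finite rank. By (c) there is a finite rank projection $p$ which almost commutes with $\Fh$ and almost dominates $q$. Apply \ref{transfer} to $pB(H)p$.

Now let $\tau$ be arbitrary. By the first part and the Lindel\"of property, there are $(\Fh,\eps)$-blocks $D_1,D_2,\ldots\subset I_q$ with units $p_i$, and a Borel partition $(X_i)$ of the extreme boundary of $T(qAq)$, such that $\sigma(qp_i)>1-\delta$ for $\sigma\in X_i$. By Choquet's theorem, $\tau=\int\sigma\,d\mu(\sigma)$ for a probability measure $\mu$ on that boundary. The trace $\int_{X_i}\sigma\,d\mu$ is dominated by $\tau$. So it equals $\tau(z_i\,\cdot\,)$ on $qAq$, for positive central elements $z_i\in M_\tau$ with sum $1$. For large $m$ we have
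\[
\sum_{i\le m}\tau(z_iqp_iq)>1-\delta .
\]
This sum does not decrease if we replace $z_1,\dots,z_m$ by a central partition of unity into projections which selects, pointwise, the largest of the centre-valued traces of the elements $qp_iq\in qM_\tau q$. Then $\bigoplus_{i\le m}z_iD_i$ is an $(\Fh,\eps)$-block in $M_\tau$ with finite unit, and \ref{transfer} applies.
\end{prf}

\section{Patching blocks}

\nr\label{tiling}
The next lemma is the key to uniformity in the trace.

\smallskip
\begin{stm}{Lemma}
Let $B$ be unital with enough projections and $T(B)\ne\emptyset$. Suppose that for every $\tau\in T(B)$, every test set $\Gh$ and $\gamma>0$ there is a $(\Gh,\gamma)$-block $D$ with $\tau(1_D)>1-\gamma$. Then for all $\Gh$ and $\gamma$ there are finitely many $(\Gh,\gamma)$-blocks such that the sum $h$ of their units satisfies $\|1-h\|_{2,\tau}<\gamma$ for all $\tau\in T(B)$.
\end{stm}

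\begin{prf}
We need two estimates. First, if $g$ is the unit of a $(\Gh',\gamma')$-block, then
\begin{equation}\label{eq-L1}
\|[g,x]\|_{1,\tau}\le\|(1-g)xg\|_{1,\tau}+\|gx(1-g)\|_{1,\tau}\le2\gamma'\tau(g)\qquad\forall\,x\in\Gh' .
\end{equation}
Second, the function $f(t)=(1-t/s)_+$ satisfies $s(f(t)-f(t'))^2\le(f(t)-f(t'))(t'-t)$. Integrating against the joint spectral measure of two positive elements $a$ and $b$ gives
\begin{equation}\label{eq-PS}
s\|f(a)-f(b)\|_{2,\tau}^2\le\tau\big((f(a)-f(b))(b-a)\big)\le\|a-b\|_{1,\tau}.
\end{equation}

Fix $0<s<1/4$ with $10s<\gamma^2$, and $m$ with $(1-s)^m<s$. Choose $0<\gamma'<\gamma$ so small that $\eta=(4\gamma'/s)^{1/2}$ satisfies $\gamma'+6\eta\le s^2$. By the minimax theorem, for every test set $\Gh'$ there is a finite family of $(\Gh',\gamma')$-blocks such that some convex combination $c$ of their units has $\tau(c)>1-\gamma'$ for all $\tau\in T(B)$. Choose such families $\Dh_1,\dots,\Dh_m$ in turn. The test set for $\Dh_l$ consists of $\Gh$ and all the unitaries $u+1-1_D$, where $u\in U(D)$ and $D$ belongs to an earlier family.

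We go through the blocks in $\Dh_m$, then those in $\Dh_{m-1}$, and so on, and select one projection for each block. Suppose we have reached a block $D$ with unit $p$, and let $h'$ be the sum of the projections selected so far. Put $y=E_D(h')$. Apply \ref{basic}(3) to $(2sp-y)_+$, with $\eps=s$ and $n=1$. We obtain a projection $g\in D^c$ with $gyg\le2sg$ and $[(sp-y)_+]\le2[g]$, and we select it. Note that $gD$ is again a block, for the same test set and tolerance. For all $\tau\in T(B)$,
\begin{equation}\label{eq-greedy}
\tau(h'g)=\tau(yg)\le2s\tau(g),\qquad\tau(g)\ge\tfrac1{2s}\tau((sp-y)_+)\ge\tau((sp-y)_+).
\end{equation}
By the first inequality and induction, every partial sum $h'$ satisfies
\begin{equation}\label{eq-square}
\tau(h'^2)\le(1+4s)\tau(h'),\qquad\text{whence}\quad\tau(h')\le2,\quad\|h'\|_{2,\tau}\le2 .
\end{equation}

Fix $l$ and $\tau$. Let $h$ be the sum selected before we start on $\Dh_l$, and let $k$ be the sum selected for $\Dh_l$. Let $D\in\Dh_l$ have unit $p$, and let $k'$ be the part of $k$ selected before $D$. For $0\le z\le p$ in $D^c$, the second inequality in \eqref{eq-greedy} gives $\tau(g)\ge\tau((s-h-k')z)$. Therefore
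\[
\tau(kp)\ge\tau(k'p)+\tau(g)\ge\tau((s-h)z).
\]
We apply this to $z=E_D(w)$, where $w=f(h)$. For a unitary $\tilde u=u+1-p$ as above, \eqref{eq-L1} and \eqref{eq-square} give $\|h-\tilde uh\tilde u^*\|_{1,\tau}\le4\gamma'$. By \eqref{eq-PS}, $\|w-\tilde uw\tilde u^*\|_{2,\tau}\le\eta$. Averaging over $u$ gives $\|z-pwp\|_{2,\tau}\le\eta$, and $u=-p$ gives $\|pw(1-p)\|_{2,\tau}\le\eta$. Since $w(s-h)=sw^2$ and $\|s-h\|_{2,\tau}\le3$, we conclude that
\[
\tau(kp)\ge s\,\tau(w^2p)-6\eta .
\]
Now take the convex combination $c$ belonging to $\Dh_l$:
\[
\tau(k)\ge\tau(kc)\ge s\,\tau(w^2)-\gamma'-6\eta\ge s(1-\tau(h))-s^2 .
\]
In the last step we used that $w=1$ on the kernel of $h$, and that the support of the sum of projections $h$ has trace at most $\tau(h)$. Thus
\[
1-\tau(h+k)\le(1-s)(1-\tau(h))+s^2 .
\]
After all $m$ families, the total sum $h$ satisfies $1-\tau(h)\le(1-s)^m+s<2s$. By \eqref{eq-square},
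\[
\|1-h\|_{2,\tau}^2\le1-\tau(h)+4s\tau(h)\le10s<\gamma^2 .
\]
\end{prf}

\nr\label{partition}
\begin{stm}{Lemma}
Let $B$ be separable and as in \ref{tiling}. Let $a_1,\dots,a_m\in B$ be self-adjoint contractions with $\min_i\tau(a_i)<0$ for every $\tau\in T(B)$. Then there are projections $e_i=(e_{i,n})_n$ in $\ell^\infty(B)/L_{T(B)}$, $i=1,\dots,m$, which commute with $B$, add up to $1$ and satisfy
\[
\limsup_n\sup_{\tau\in T(B)}\sum_i\tau(e_{i,n}a_i)\le0 .
\]
\end{stm}

\begin{prf}
Apply \ref{tiling} with $\gamma_n\to0$ and with increasing test sets which contain the $a_i$ and have dense union in the unit ball. We mostly suppress $n$. After splitting along centres, all blocks are full matrix algebras.

For such a block $D$, with unit $g$, let $\omega_D$ be the state obtained by composing the retraction of \ref{basic}(2) with the normalized trace. As $n\to\infty$, every weak$^*$ cluster point of such states is tracial. So for large $n$, each $D$ has an index $i=i(D)$ with $\omega_D(a_i)<0$. By \ref{basic}(2) we then have $\tau(ga_i)\le2\gamma_n\tau(g)$ for all $\tau\in T(B)$.

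Let $h_i$ be the sum of the units of the blocks with index $i$, so that $h=\sum_ih_i$. Then $\sum_i\tau(h_ia_i)\le2\gamma_n\tau(h)$. By \eqref{eq-L1}, $\|[h_i,x]\|_{1,\tau}\le2\gamma_n\tau(h)$ for $x$ in the $n$th test set. The support $s_i\in M_\tau$ of $h_i$ satisfies $\tau(s_i)\le\tau(h_i)$, whence
\[
\sum_i\|h_i-s_i\|_{2,\tau}^2\le\sum_i\big(\tau(h_i^2)-\tau(h_i)\big)\le\tau(h^2)-\tau(h)\longrightarrow0,
\]
uniformly in $\tau$. The positive contractions $e_{i,n}=\min(h_i,1)$ are thus asymptotic, in uniform $2$-norm, to both $h_i$ and $s_i$. All assertions follow.
\end{prf}

\nr\label{uniform}
\begin{stm}{Proposition}
Let $A$ be separable, unital and nuclear, satisfying {\rm(b)} and {\rm(c)} of \ref{main}, and let $q\in A$ be a projection. For every test set $\Fh\subset A$ and $\eps,\delta>0$ there is an $(\Fh,\eps)$-block with unit $p$ such that $\tau(q(1-p)q)<2\delta$ for all $\tau\in T(qAq)$.
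\end{stm}

\begin{prf}
Let $B=qAq$ and $T=T(B)$; we may assume $T\neq\emptyset$ and $\delta<1$. By \ref{single} and \ref{join}(i), $B$ satisfies the hypotheses of \ref{tiling}. By \ref{single} and compactness of $T$, there are $(\Fh,\eps)$-blocks $D_1,\dots,D_m\subset I_q$, with units $p_i$, such that the elements $a_i=q(1-p_i)q-\delta q$ satisfy the hypothesis of \ref{partition}. Let $e_1,\dots,e_m$ be the resulting projections, viewed in $\ell^\infty(A)/L_T$.

Let $I_0$ be the algebraic ideal generated by $q$. It contains every projection of $I_q$, hence every $D_i$. Define $\kappa_i:I_0\to\ell^\infty(A)/L_T$ by
\[
\kappa_i\Big(\sum_lb_lc_l^*\Big)=\sum_lb_le_ic_l^*,\qquad b_l,c_l\in Aq .
\]
This is well defined. Indeed, $e_i$ commutes with $qAq$, so the right hand side $z$ satisfies $zz^*=(\sum_lb_lc_l^*)z^*$. For the same reason, the $\kappa_i$ are $A$-bimodular $*$-homomorphisms with mutually orthogonal ranges, and $\kappa_i(x)=e_ix$ for $x\in B$.

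Put $D=\bigoplus_i\kappa_i(D_i)$. For $x\in\Fh$ choose $d_i\in D_i$ such that $y_i=xp_i-d_i$ has norm less than $\eps$. Since $y_i^*y_i$ lies in the $C^*$-algebra $p_iAp_i\subset I_0$,
\[
\Big\|x1_D-\sum_i\kappa_i(d_i)\Big\|^2=\Big\|\sum_i\kappa_i(y_i^*y_i)\Big\|\le\max_i\|y_i\|^2<\eps^2 .
\]
So $D$ is an $(\Fh,\eps)$-block in the image of $\ell^\infty(I_q)$, and
\[
q(1-1_D)q=\delta q+\sum_ie_ia_i .
\]
By \ref{lift}, $1_D$ is represented by units $p^{(n)}$ of $(\Fh,\eps)$-blocks in $A$. By \ref{partition}, $\limsup_n\sup_{\tau\in T}\tau(q(1-p^{(n)})q)\le\delta$.
\end{prf}

\section{The proof of Theorem \ref{main}}

\nr
\emph{The conditions are sufficient.} Assume (a), (b) and (c).

We first convert traces into comparison. Let $q=q_0+q_1$ be a sum of orthogonal projections in $A$, and let $n\in\mathbb N$. We claim that
\begin{equation}\label{eq-comp}
n\tau(q_0)<\tau(q_1)\quad\forall\,\tau\in T(qAq)\qquad\Longrightarrow\qquad n[q_0]\le[q_1].
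\end{equation}
Every simple quotient of $qAq$ has the form $\pi(qAq)$ for an irreducible representation $\pi$ of $A$. By (c) it is quasidiagonal, so it has a tracial state. Hence the hypothesis of \eqref{eq-comp} forces $q_1$ to be full in $qAq$. Since $qAq$ is exact, all states on $V(qAq)$ come from traces (\cite{BR}, \cite{Ha}). In an ordered abelian semigroup, if $\upsilon$ is an order unit and every state is smaller on $\xi$ than on $\upsilon$, then $(k+1)\xi\le k\upsilon$ for some $k$ \cite[Proposition 2.1]{OPR}. Now (a) gives \eqref{eq-comp}.

Let $\Fh,\eps,n,b,\sigma,\sigma',a$ be as in \ref{def-tr0}, and choose $\sigma'<s_1<s_2<\sigma$. By (b) there is a projection $q\in\her((b-s_1)_+)$ with $[(b-s_2)_+]\le2[q]$. Also by (b), there is a full projection $e\in\her(a)$. After enlarging $n$ we may assume $[1]\le(n-1)[e]$.

We have $qbq\ge s_1q$, and for $s_2<t<\sigma$ we can write $(b-t)_+=x_1^*qx_1+x_2^*qx_2$. Compressing these relations shows that every sufficiently fine block $D$, with unit $p$, satisfies
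\begin{equation}\label{eq-b}
[((1-p)b(1-p)-\sigma)_+]\le2[q]^D,\qquad[q]_D\le[(pbp-\sigma')_+].
\end{equation}

Apply \ref{uniform} first to $q$ and then, with a much finer block, to $1$. Joining the two blocks by \ref{join}(ii), we obtain arbitrarily fine blocks $D$, with unit $p$, for which
\[
\sup_{\tau\in T(qAq)}\tau(q(1-p)q)\qquad\text{and}\qquad\sup_{\tau\in T(A)}\tau(1-p)
\]
are both as small as we like. The element $q(1-p)q$ is close to a projection $q_0\le q$ of class $[q]^D$, and $q-q_0$ has class $[q]_D$. So \eqref{eq-comp} gives $2n[q]^D\le[q]_D$ and $n[1-p]\le[p]$. Together with \eqref{eq-b}, the first inequality is \ref{def-tr0}(i). The second gives $n[1-p]\le(n-1)[e]$, so $[1-p]\le[e]\le[a]$ by (a). This is \ref{def-tr0}(ii).

\nr
\emph{The conditions are necessary.} Assume $A$ has tracial rank zero. Taking $b$ to be a projection in \ref{def-tr0}(i), we obtain:
\begin{itemize}
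\item[$(*)$] For every projection $q\in A$ and $n\in\mathbb N$ there are arbitrarily fine blocks $D$ with $n[q]^D\le[q]_D$.
\end{itemize}

\emph{Enough projections.} Let $a$ be a positive contraction and $0<\eps<1$. Apply \ref{def-tr0}(i) with $b=a$, $\sigma=\eps/2$ and $\sigma'=\eps/4$, using a sufficiently fine block $D$ with unit $p$. Choose $d\in D_+$ close to $pap$, and put $e=\chi_{(\eps/8,\infty)}(d)$. Then $eae$ is invertible in $eAe$, so $e$ is equivalent to a projection in $\her(a)$. Also $[(pap-\eps/4)_+]\le[e]$. Since $a$ is close to $pap+(1-p)a(1-p)$,
\[
n[(a-\eps)_+]\le n[(pap-\eps/2)_+]+n[((1-p)a(1-p)-\eps/2)_+]\le(n+1)[e].
\]
This proves (b).

\emph{$K_0$-comparison.} Suppose $(k+1)\xi+\zeta\le k\upsilon+\zeta$ in $V(A)$. Let $a$ be the sum of the diagonal entries of a projection representing $\xi$. For small $\eps$, $(a-\eps)_+$ generates the same ideal as that projection, and by (b) so does some projection $q\in A$. Thus $\xi\le m[q]$ and $[q]\le m\xi$ for some $m$.

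By $(*)$, choose a sufficiently fine block $D$ with $2km^2[q]^D\le[q]_D$. The semigroup $V(D)$ is cancellative and unperforated. So $(k+1)\xi_D\le k\upsilon_D$, and $\upsilon_D=\xi_D+\rho$ for some $\rho$ with $\xi_D\le k\rho$. Let $q'\in A$ be a projection of class $[q]^D$. Then
\[
\xi^D\le m[q'],\qquad2km^2[q']\le[q]_D\le m\xi_D\le km\rho .
\]
Choose a second sufficiently fine block $E$ with $[q']^E\le[q']_E$. In $V(E)$ the last chain of inequalities gives $2m[q']_E\le\rho_E$. Hence $\xi^D\le m[q']\le2m[q']_E\le\rho$, and $\xi=\xi_D+\xi^D\le\upsilon_D\le\upsilon$. This proves $K_0$-comparison, and with it (a).

\emph{Representations.} Let $\pi(A)''$ be a semifinite factor with trace $\tau$, and let $r\in\pi(A)$ be a finite projection. Applying (b) to a positive lift of $r$ gives a projection $q\in A$ with $\pi(q)\le r$ and $\tau(r-\pi(q))$ arbitrarily small. By $(*)$ there is a sequence of blocks $F_n\subset\pi(A)$, with units $p_n$, such that
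\[
\dist(xp_n,F_n)\to0\quad\forall\,x\in\pi(A),\qquad\tau(r(1-p_n)r)\to0 .
\]

In the type II case, $x\mapsto(xp_n)$ defines a $*$-homomorphism $\Theta$ as in \ref{def-qd}. We let $\tau_n$ be the restriction of $\tau$, noting that $\tau(r_n)\le\tau(r)$ for large $n$. For $x\in r\pi(A)r$, the difference $x_n-xp_n$ tends to zero in norm, and its support has trace at most $2\tau(r)$. So $\lim\tau_n(x_n)=\lim\tau(xp_n)=\tau(x)$.

If $\pi$ is irreducible on $H$ and $\pi(A)$ contains the compacts, then $r$ may be any finite rank projection. The projections onto the finite-dimensional spaces $F_nrH$ lie in $F_n^c$. So they asymptotically commute with $\pi(A)$, and they asymptotically dominate $r$. Hence $\pi$ is quasidiagonal.

For the remaining irreducible representations it suffices, by Voiculescu's theorem, to show that $\pi(A)$ is a quasidiagonal $C^*$-algebra. Let $x\in A$ and $0<c<\|\pi(x)\|$. By (b) there is a projection $q\in\her((x^*x-c^2)_+)$ with $\pi(q)\ne0$. For a fine block $D$ as in $(*)$, the image of $[q]_D$ under $\pi$ is nonzero. Therefore $\|\pi(x1_D)\|\ge c$, up to an arbitrarily small error. So direct sums of the retractions $\pi(A)\to\pi(D)$ of \ref{basic}(2) are almost multiplicative and almost isometric on any given finite set. This gives (c) and completes the proof. \hfill$\square$

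\section{The proof of Theorem \ref{uct}}

\nr\label{index}
\begin{stm}{Lemma}
Let $A$ be unital with real rank zero and $K_0$-comparison, and let $B$ be a quotient of $A$. Then $B$ is stably finite. If $r\in B$ is a projection and $\tau\in T(rBr)$, then the induced map $\tau_*:K_0(I_r)\to\mathbb R$ annihilates the image of the index map $\partial:K_1(B/I_r)\to K_0(I_r)$.
\end{stm}

\begin{prf}
Write $B=A/J$. By real rank zero, $V(B)=V(A)/V(J)$ \cite[Proposition 1.4]{AGOP}. So a relation $(k+1)\xi+\zeta\le k\upsilon+\zeta$ in $V(B)$ lifts to $(k+1)\xi+\zeta\le k(\upsilon+\iota)+\zeta$ in $V(A)$, with $\iota\in V(J)$. It follows that $B$ has $K_0$-comparison.

If $\xi+\zeta\le\zeta$, then $2\xi+\zeta\le\zeta$, whence $\xi=0$. So $B$ is stably finite. An element in the image of $\partial$ has the form $\xi-\upsilon$, where $\xi,\upsilon\in V(I_r)$ agree in $K_0(B)$. Applying $K_0$-comparison to $k\xi$ and $(k+1)\upsilon$ gives $k\xi\le(k+1)\upsilon$ for all $k$. Thus $\tau_*(\xi)\le\tau_*(\upsilon)$, and equality holds by symmetry.
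\end{prf}

\nr\label{split}
We call a representation on a separable Hilbert space \emph{standard} if it is an infinite multiple of the sum of a faithful representation and the zero representation on $\mathbb C$. By Voiculescu's theorem, any two standard representations of a separable $C^*$-algebra are approximately unitarily equivalent.

\smallskip
\begin{stm}{Lemma}
Let $B$ be separable, unital and nuclear, and let $r\in B$ be a projection such that $I=I_r$ and $B/I$ satisfy the UCT. Let $\tau\in T(rBr)$ be faithful with $\tau_*\partial=0$, and let $\sigma$ be a standard representation of $B/I$ on $H$. Then there are a unital AF algebra $C$ with a tracial state $\tau_C$ and an injective $*$-homomorphism $\rho:B\to\mathcal M(\Kh(H)\otimes C)$ such that
\[
\rho(x)-\sigma(x+I)\otimes1\in\Kh(H)\otimes C\quad\forall\,x\in B,\qquad(\Tr\otimes\tau_C)\rho=\tau\ \text{ on }rBr .
\]
\end{stm}

\begin{prf}
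By \cite[Theorem A]{Sch}, a separable exact UCT algebra with a faithful amenable trace embeds, preserving the trace, into a simple unital AF algebra with a unique tracial state. This gives a unital trace-preserving embedding $\varphi:rBr\to C$. Composing with a unital map between AF algebras, we may assume that $\tau_C$ identifies $K_0(C)$ with a $\mathbb Q$-linear subspace of $\mathbb R$. Then $\varphi_*\partial=0$.

The algebra $B$ acts on the Hilbert $C$-module $Br\otimes_\varphi C$, and $I$ acts by compact operators. Add the zero representation on $H\otimes C$ and apply Kasparov's stabilization theorem. We obtain $\rho_0:B\to\mathcal M(\Kh(H)\otimes C)$, which maps $I$ into $\Kh(H)\otimes C$ and induces $\tau$ on $rBr$.

The associated extension of $B/I$ has index map $\varphi_*\partial=0$. Since $K_0(C)$ is divisible and $K_1(C)=0$, the UCT gives
\[
\mathrm{Ext}(B/I,C)\cong\mathrm{Hom}(K_1(B/I),K_0(C)),
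\]
so its class vanishes. By Kasparov's absorption theorem \cite[15.12]{Bl}, the trivial extension $\sigma\otimes1$ is absorbing. Hence $\rho_0\oplus(\sigma\otimes1)$ is unitarily equivalent to a map $\rho$ which agrees with $\sigma\otimes1$ modulo $\Kh(H)\otimes C$. The kernel of $\rho$ lies in $I$ and meets $rBr$ trivially, so it is zero.
\end{prf}

\nr\label{good}
Let $A$ be separable, unital and nuclear. Fix $\eps>0$ and a finite test set $\Fh\subset A$ containing $1$, and put $\Gh=\{xy:x,y\in\Fh\}$. We suppress quotient maps.

Call a representation $\sigma$ on a separable Hilbert space \emph{$\eps$-quasidiagonal} if, for every $\eta>0$, each finite-dimensional subspace lies in the range of a finite rank projection $p$ with $\|[p,\sigma(x)]\|<\eps+\eta$ for $x\in\Fh$. Approximate containment of the subspace suffices. So this property passes to countable direct sums and approximately unitarily equivalent representations. Call a quotient of $A$ \emph{good} if it has a faithful $\eps$-quasidiagonal representation. In that case all its standard representations are $\eps$-quasidiagonal.

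\smallskip
\begin{stm}{Lemma}
A quotient $B$ of $A$ is good in each of the following cases:
\begin{itemize}
\item[(i)] The hypotheses of \ref{split} hold and $B/I$ is good.
\item[(ii)] $B$ has a good quotient $B'$ admitting a c.p.c.\ map $\lambda:B'\to B$ with $\|\lambda(x)-x\|<\eps^2/16$ for $x\in\Gh$.
\end{itemize}
\end{stm}

\begin{prf}
(i) Represent the AF algebra $C$ faithfully on a separable space $H_C$. There are finite rank projections $c_n\to1$ on $H_C$ which asymptotically commute with $C$. Let $p_n\to1$ be finite rank projections on $H$ with $\limsup\|[p_n,\sigma(x)]\|\le\eps$ for $x\in\Fh$. The projections $p_n\otimes c_n$ asymptotically commute with $\Kh(H)\otimes C$. So they show that $\rho$ is $\eps$-quasidiagonal on $H\otimes H_C$.

(ii) Let $\sigma$ be a representation of $B$ on a separable space $H$, and let $X\subset H$ be finite-dimensional. Let $\sigma'$ be a standard representation of $B'$ on $H'$, and put $\pi=\sigma\oplus\sigma'$. By Voiculescu's theorem for completely positive maps \cite[Section 1.7]{BO}, applied to $\sigma\lambda$, there is an isometry $V:H\to H'$ with $\|V^*\sigma'(x)V-\sigma(x)\|<\eps^2/16$ for $x\in\Gh$. Consequently
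\[
\|\sigma'(x)V-V\sigma(x)\|\le\sqrt3\,\eps/4\qquad\forall\,x\in\Fh .
\]
Let $f$ be a finite rank positive contraction on $H$ which is the identity on $X$ and almost commutes with $\sigma(\Fh)$. Define an isometry $W=(f^{1/2},V(1-f)^{1/2}):H\to H\oplus H'$, and put
\[
Q=WW^*+\big(0\oplus(1-VV^*)\big).
\]
Then $Q$ is a projection whose range contains $X$, and $Q-(0\oplus1)$ has finite rank. If $f$ commutes well enough with $\sigma(\Fh)$, then $\|[Q,\pi(x)]\|<\eps$ for $x\in\Fh$.

Choose finite-dimensional subspaces $Y\subset H$ and $Y'\subset H'$ such that $Y\oplus Y'$ supports $Q-(0\oplus1)$ and all the finite rank operators $[Q,\pi(x)]$, $x\in\Fh$. Given $\eta>0$, choose a finite rank projection $p$ on $H'$ whose range contains $Y'$ and $\sigma'(\Fh)Y'$, with $\|[p,\sigma'(x)]\|<\eps+\eta$ for $x\in\Fh$. Then
\[
P=Q-\big(0\oplus(1-p)\big)
\]
is a finite rank projection whose range contains $X$. The operator $[p,\sigma'(x)]$ and its adjoint vanish on $Y'$. So the two summands of $[P,\pi(x)]$ have orthogonal supports, and $\|[P,\pi(x)]\|<\eps+\eta$.

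Finally, let $\sigma_0$ be a standard representation of $B$, and apply the above to the multiple $\sigma=\sigma_0^{(m)}$. By Voiculescu's theorem, $\sigma_0^{(\infty)}$ is approximately unitarily equivalent to $\sigma_0^{(m)}\oplus\sigma'\oplus\sigma_0^{(\infty)}$ via unitaries which fix the first $m$ summands. As $m$ is arbitrary, $\sigma_0^{(\infty)}$ is $\eps$-quasidiagonal.
\end{prf}

\nr\label{quotients}
\begin{stm}{Proposition}
Let $A$ be separable, unital and nuclear, with real rank zero and $K_0$-comparison, and suppose its ideals satisfy the UCT. Then every quotient of $A$ is quasidiagonal.
\end{stm}

\begin{prf}
By the two-out-of-three property, all subquotients of $A$ satisfy the UCT. Fix $\Fh$ and $\eps$ as in \ref{good}. We must show that all quotients are good. Suppose not.

Let $(J_\alpha)$ be a chain of ideals such that no $A/J_\alpha$ is good, and let $J$ be the closure of its union. A c.p.c.\ lift $A/J\to A$, followed by the quotient map onto $A/J_\alpha$ for large $\alpha$, satisfies the estimate in \ref{good}(ii). So $A/J$ is not good either. By Zorn's lemma there is a quotient $B$ which is not good, although all its proper quotients are.

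Suppose $B$ has a minimal nonzero ideal $I$. Then $I=I_r$ for a projection $r$. The algebra $rBr$ is simple and nuclear, and stably finite by \ref{index}. So it has a tracial state (\cite{BR}, \cite{Ha}), which is faithful. By \ref{index} and \ref{good}(i), $B$ is good, a contradiction.

Otherwise, a maximal chain $(K_\alpha)$ of nonzero ideals of $B$ has zero intersection. By nuclearity, choose unital completely positive maps $\psi:B\to M_k$ and $\varphi:M_k\to B$ with $\|\varphi\psi(x)-x\|<\eps^2/16$ for $x\in\Gh$. The sum of infinite multiples of faithful representations of the $B/K_\alpha$ is faithful on $B$. So, by the matrix form of Glimm's lemma \cite[Section 1.7]{BO}, $\psi$ can be approximated pointwise by compressions of finitely many of these summands. We may therefore assume that $\psi$ vanishes on some $K_\alpha$. Then \ref{good}(ii), with $B'=B/K_\alpha$, again shows that $B$ is good.
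\end{prf}

\nr
We can now prove Theorem \ref{uct}. Necessity is contained in \ref{main}. Conversely, $K_0$-comparison gives (a), and real rank zero gives (b). An irreducible representation whose image contains the compacts is quasidiagonal by hypothesis. The others are quasidiagonal by \ref{quotients} and Voiculescu's theorem.

Let $\pi$ be a type II factor representation with trace $\tau$. Put $B=\pi(A)$, and let $r\in B$ be a nonzero finite projection, normalized so that $\tau(r)=1$. The trace $\tau$ is faithful on $rBr$, so \ref{index} and \ref{split} provide $\sigma$, $C$ and $\rho$. By \ref{quotients} there are finite rank projections $p_n\to1$ which asymptotically commute with the image of $\sigma$. Let $(C_n)$ be an increasing sequence of unital finite-dimensional subalgebras with dense union in $C$, and put $F_n=p_n\Kh(H)p_n\otimes C_n$.

For every $x\in B$ we have $\dist(\rho(x)(p_n\otimes1),F_n)\to0$. So
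\[
\Theta(x)=\big(\rho(x)(p_n\otimes1)\big)_n
\]
defines a $*$-homomorphism $B\to\prod F_n/\bigoplus F_n$. Choose projections $r_n\in F_n$ representing $\Theta(r)$, and let $\tau_n$ be the restriction of $\Tr\otimes\tau_C$. If $x\in rBr$ and the $x_n\in r_nF_nr_n$ represent $\Theta(x)$, then $x_n\to\rho(x)$ and $r_n\to\rho(r)$ in norm. Hence $\tau_n(x_n)\to\tau(x)$, and $\pi$ has a quasidiagonal trace. Thus (c) holds, and $A$ has tracial rank zero by \ref{main}. \hfill$\square$

\end{document}
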